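\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\def\Re{{\rm Re}\,}
\def\Im{{\rm Im}\,}

\begin{document}

\title{Determining the Neutral D Mixing Parameters without Strong Phase Input}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The mass difference of the neutral $D$ mesons is best measured in Dalitz plot
analyses, which take the strong phases from an amplitude model or from a charm
factory. We show that neither input is needed. The constant and linear terms in
the time dependence of a single three body mode give $|x|$, $|y|$ and $|q/p|$ in
closed form, for arbitrary CP violation in both mixing and decay. If the decay
conserves CP, the mixing phase follows as well. One overall sign remains open,
and no analysis of these rates alone can fix it. We construct sums over events
that implement the method, obtain their bias exactly, and show that they reach
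the Cram\'er--Rao bound to leading order in $x$ and $y$. For an idealized Dalitz
plot, the errors on $x$ and $y$ are only 1.3 and 1.5 times those obtained with
perfectly known phases.
\end{abstract}

\maketitle

\section{INTRODUCTION}

Within the Standard Model (SM), a neutral meson can turn into its antiparticle
only at second order in the weak interaction. Heavy new particles may compete
with such a small amplitude, which makes mixing a sensitive probe of New Physics
(NP). For the up type quarks this probe is provided by the $D$ meson. The first
evidence for $D^0-\bar D^0$ mixing came in 2007~\cite{evidence}, and a nonzero
mass difference was established in 2021~\cite{LHCb21}. The latest LHCb
combination~\cite{LHCb26} corresponds to normalized mass and width differences
$x\simeq(4.2^{+0.4}_{-0.5})\times10^{-3}$ and
$y\simeq(6.18^{+0.17}_{-0.18})\times10^{-3}$, with no sign of CP violation (CPV)
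in mixing.

Since $x$ and $y$ are small, they are measured mainly through interference terms,
where they are accompanied by unknown strong phases.
Refs.~\cite{Sinha08,Sinha07} showed how to solve for all the mixing parameters
with these phases unknown. That solution requires the terms quadratic in the
decay time and assumes that there is no direct CPV. The methods which now give the
best value of $x$ use the linear terms, and import the phases from other
experiments. Here we give a method that needs only the linear terms and no
measured or modelled phases. For $|x|$, $|y|$ and $|q/p|$ it also needs no
assumption about direct CPV. To our knowledge no earlier method has these
features together. We further find the best precision possible under these
conditions and show that the method achieves it.

\section{THEORETICAL EXPECTATIONS AND DIRECT CP VIOLATION}

In the SM, $x$ and $y$ are of second order in flavor SU(3) breaking~\cite{Falk}
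and cannot yet be calculated reliably. The CP violating phases in mixing are
estimated to be a few milliradians~\cite{Kagan}, so a much larger value would
point to NP. These phases enter the measured asymmetries multiplied by $x$ or $y$,
which must therefore be known too.

Direct CPV has been observed in singly Cabibbo suppressed decays~\cite{LHCb19}. In
modes with a $K_S$ it is expected at or below the $10^{-4}$ level in the SM, and
is neglected in the global fit~\cite{LHCb26}. A measurement of $|q/p|$ that is
valid for any decay amplitudes can use both kinds of modes, and tests CPV in
mixing without presuming where NP enters.

\section{FORMALISM AND CONVENTIONS}

We assume CPT invariance and write the mass eigenstates as
$|D_{1,2}\rangle=p|D^0\rangle\pm q|\bar D^0\rangle$. We define
\begin{equation}
x=\frac{M_1-M_2}{\Gamma},\qquad y=\frac{\Gamma_1-\Gamma_2}{2\Gamma},\qquad
z=-(y+ix),\qquad \frac qp=k\,e^{i\phi},
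\end{equation}
where $\Gamma$ is the mean width and $k=|q/p|$. The states are labelled so that
$y>0$, and the time $t$ is in units of $1/\Gamma$. In accordance with the data,
$x$ and $y$ are taken to be nonzero and of the same order.

Let $f$ be a completely specified final state, such as a point in the Dalitz plot
of three spinless particles. Its $D^0$ and $\bar D^0$ decay amplitudes, $A(f)$ and
$\bar A(f)$, are treated as unrelated complex functions. With
$B=e^{i\phi}\bar A$, $g_+=\cosh(zt/2)$ and $g_-=\sinh(zt/2)$, the tagged rates are
$e^{-t}|Ag_++kBg_-|^2$ and $e^{-t}|Bg_++Ag_-/k|^2$. They involve the amplitudes
only through
\begin{equation}
X=|A|^2,\qquad \bar X=|B|^2,\qquad \Omega=A^*B\equiv|\Omega|e^{i\psi},
\end{equation}
and are linear in these quantities:
\begin{eqnarray}
\Gamma(D^0(t)\to f)&=&e^{-t}\Big[X|g_+|^2+k^2\bar X|g_-|^2
+2k\,\Re(\Omega\,g_+^*g_-)\Big],\nonumber\\
\Gamma(\bar D^0(t)\to f)&=&e^{-t}\Big[\bar X|g_+|^2+k^{-2}X|g_-|^2
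+2k^{-1}\Re(\Omega^*g_+^*g_-)\Big].
\label{eq:rates}
\end{eqnarray}
Both rates refer to the same state $f$. Expanded in $t$, they take the forms
$e^{-t}(X+Yt+Zt^2+\cdots)$ and $e^{-t}(\bar X+\bar Yt+\bar Zt^2+\cdots)$, with
\begin{equation}
Y=k\,(-y\,\Re\Omega+x\,\Im\Omega),\qquad
\bar Y=k^{-1}(-y\,\Re\Omega-x\,\Im\Omega).
\label{eq:Y}
\end{equation}

\section{EXISTING METHODS OF MEASUREMENT}

In Refs.~\cite{Sinha08,Sinha07}, $k$ and $x^2+y^2$ come from the quadratic terms of
a doubly Cabibbo suppressed mode. The $K^{*0}\pi^0$ modes then give the remaining
parameters with a four-fold ambiguity, which becomes two-fold when $K^+K^-$ is
added. The weak point is the quadratic term. For $N$ tagged $K\pi$ decays the wrong
sign rate is $Ne^{-t}(r^2+Yt+Zt^2)$, with $r\simeq0.06$ and
$Z\simeq(x^2+y^2)/4$. With the weight $e^{-t}$, the part of $t^2$ orthogonal to $1$
and $t$ is $t^2-4t+2$, whose mean square is 4. Hence, for free $r$ and $Y$, one has
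$\sigma(Z)\simeq r/(2\sqrt N)$. Even if $y$ is known exactly,
\begin{equation}
\sigma(x)\simeq\frac{r}{|x|\sqrt N}\simeq\frac{15}{\sqrt N}.
\label{eq:quad}
\end{equation}

In $D^0\to K_S\pi^+\pi^-$ both $x$ and $y$ appear linearly. Amplitude
fits~\cite{Dalitz} take the strong phase from a model, and a mistake in that phase
in general biases the result at first order. The binned method~\cite{BPV,TW}, its
bin-flip variant~\cite{binflip} and the recent optimization of the
latter~\cite{Bovill} use instead bin averages of the phase measured with correlated
$D\bar D$ pairs~\cite{BESIII}, and neglect direct CPV.

The binned methods cannot do without this input. The linear terms in a bin $b$ are
unchanged under
\begin{equation}
z\to\lambda z,\qquad \int_b\Omega\,df\to\frac1\lambda\int_b\Omega\,df ,
\label{eq:scale}
\end{equation}
and every $\lambda>1$ respects the bound
$|\int_b\Omega|^2\le\int_bX\int_b\bar X$. The scale of $x$ and $y$ is thus set by
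the external data, until the quadratic terms become measurable. In
Ref.~\cite{LHCb21} the phase inputs already contributed $2.3\times10^{-4}$ and
$6.6\times10^{-4}$ to the errors on $x$ and $y$. A fit with free bin averages was
tried in Ref.~\cite{TW}, in two stages of which the first fixes them to their
measured values. Its errors on $x$ and $y$ were about four times those with known
phases.

\section{DETERMINATION OF ALL THE MIXING PARAMETERS WITHOUT STRONG PHASES}
\label{sec:solution}

The freedom in Eq.~(\ref{eq:scale}) is created by the binning. For a single state
$f$ the bound is an equality, $|\Omega|^2=X\bar X$. Inverting Eq.~(\ref{eq:Y}) gives
\begin{equation}
\Re\Omega=-\frac{Y/k+k\bar Y}{2y},\qquad \Im\Omega=\frac{Y/k-k\bar Y}{2x},
\label{eq:Omega}
\end{equation}
so that every final state satisfies the same relation,
\begin{equation}
\alpha_1Y^2+\alpha_2\bar Y^2+2\alpha_3Y\bar Y=X\bar X,
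\label{eq:ellipse}
\end{equation}
where
\begin{equation}
\alpha_1=\frac1{k^2}\Big(\frac1{4y^2}+\frac1{4x^2}\Big),\qquad
\alpha_2=k^2\Big(\frac1{4y^2}+\frac1{4x^2}\Big),\qquad
\alpha_3=\frac1{4y^2}-\frac1{4x^2}.
\end{equation}
The points $(Y,\bar Y)/\sqrt{X\bar X}$ therefore lie on one ellipse. The strong and
weak phases of the decay only move a point along it, while its size and shape are
fixed by the mixing:
\begin{equation}
\Big|\frac qp\Big|^4=\frac{\alpha_2}{\alpha_1},\qquad
x^2=\frac1{2(\sqrt{\alpha_1\alpha_2}-\alpha_3)},\qquad
y^2=\frac1{2(\sqrt{\alpha_1\alpha_2}+\alpha_3)}.
\label{eq:solution}
\end{equation}

Equation~(\ref{eq:ellipse}) is linear in the $\alpha_l$. We write it as
$\sum_l\alpha_lQ_l=X\bar X$, with $Q=(Y^2,\bar Y^2,2Y\bar Y)$. Three states give
three such equations. Their determinant is of Vandermonde type and equals
$\pm2\prod_{i<j}(Y_i\bar Y_j-Y_j\bar Y_i)$. By Eq.~(\ref{eq:Y}), each factor is
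$2xy|\Omega_i\Omega_j|\sin(\psi_j-\psi_i)$. Hence
\begin{equation}
|\det|=16\,|xy|^3\prod_{i=1}^3X_i\bar X_i\,\prod_{i<j}|\sin(\psi_i-\psi_j)| .
\label{eq:det}
\end{equation}
Any three states with nonzero amplitudes and with phases that differ modulo $\pi$
thus determine $x^2$, $y^2$ and $|q/p|$ uniquely. The determinant contains neither
$k$ nor $\phi$, so the solution does not deteriorate as CPV goes to zero. Three
different phases are also necessary. With only two, the system has rank at most
two, and a line of solutions passes through the true one. Each nearby point of that
line reproduces all the constant and linear terms through
Eqs.~(\ref{eq:solution}) and (\ref{eq:Omega}).

Once the sign of $x$ is chosen, Eq.~(\ref{eq:Omega}) gives $\Omega(f)$ everywhere.
If direct CPV is arbitrary, nothing is left to determine, since $\phi$ can be
absorbed in $\bar A$. Now let the decay conserve CP, as $K_S\pi^+\pi^-$ does to a
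good approximation. Then $\bar A(f)=A(\bar f)$, where $\bar f$ is the mirror point
in the Dalitz plot, and $A^*\bar A$ goes into its complex conjugate under
$f\to\bar f$. For any weight with $\gamma(\bar f)=\gamma(f)^*$, the integral
$\int\gamma A^*\bar A\,df$ is real. If it is positive,
\begin{equation}
\phi=\arg\int\gamma(f)\,\Omega(f)\,df .
\label{eq:phi}
\end{equation}
For continuous amplitudes, one such weight is $\gamma=1$ in a narrow symmetric band
about the line $f=\bar f$ and zero elsewhere, because $A^*\bar A=|A|^2$ on that
line.

The only ambiguity left is $(x,\phi)\to(-x,-\phi)$. It cannot be removed using these
rates alone, since Eqs.~(\ref{eq:rates}) are exactly invariant under $z\to z^*$,
$\Omega\to\Omega^*$. One qualitative fact settles it, for instance the direction in
which the phase turns across the $K^*(892)$.

The equality $|\Omega|^2=X\bar X$ is itself familiar. It is the sum rule obeyed by
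the three CP asymmetry coefficients in $B_s$ decays~\cite{DFN}, where the mass and
width differences are read from the oscillation. It has also been imposed on small
bins to relate the sine and cosine of the strong phase in measuring the CKM angle
$\phi_3$~\cite{BP}, for which unbinned methods have since been
developed~\cite{unbinned}. Fitting an ellipse to eliminate an unknown phase is
standard in interferometry~\cite{ellipse}. Here the equality is used to measure the
mixing parameters themselves.

\section{EXTRACTION FROM A FINITE SAMPLE}
\label{sec:sums}

Rates cannot be measured at a point, and averaging them spoils
Eq.~(\ref{eq:ellipse}). We now remove this difficulty, keeping all orders in $x$ and
$y$. Collect the hadronic quantities in a vector $\rho=(X,\bar X,\Omega)$ with four
real components, and define the product
\begin{equation}
\rho\cdot\rho'=\tfrac12(X\bar X'+\bar XX')-\Re(\Omega\,\Omega'^*).
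\end{equation}
If both vectors are built from amplitudes, then
\begin{equation}
2\rho\cdot\rho'=|AB'-A'B|^2 ,
\label{eq:wedge}
\end{equation}
and in particular $\rho\cdot\rho=0$.

Let $j$ label the flavor tag together with one of a finite number of decay time
bins. The events are Poisson distributed with density $NR_j(f)$, where $N$ sets the
size of the sample. We assume that $f$ is measured exactly and that there is no
background. An efficiency that depends only on $f$ is absorbed in $A$ and $B$ and
need not be known. The time acceptance, time resolution and tagging efficiencies are
assumed known up to a finite number of parameters. They may differ among a fixed
finite set of regions of the Dalitz plot. We denote by $\theta$ the $\alpha_l$
together with any such parameters, for example the lifetime.

By Eqs.~(\ref{eq:rates}), the $R_j$ are obtained from $\rho$ by a known matrix
$E(\theta)$, which we take to be smooth in $\theta$. It has rank four whenever the
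time bins separate the constant and linear terms for each tag. The columns
$w_j(\theta)$ of a smooth left inverse of $E$ then satisfy, at the true $\theta$,
\begin{equation}
\sum_jw_jR_j(f)=\rho(f).
\label{eq:w}
\end{equation}
Each event $i$ is assigned the vector $w_i$ of its tag and time bin.

Suppose first that an approximate amplitude model $(A_m,B_m)$ is available, with
vector $m(f)$. Choose one real weight $h_l(f)$ for each component of $\theta$.
Equations~(\ref{eq:wedge}) and (\ref{eq:w}) give, at the true $\theta$,
\begin{equation}
\Big\langle\frac2N\sum_ih_l(f_i)\,m(f_i)\cdot w_i\Big\rangle
=\int h_l\,|AB_m-A_mB|^2\,df .
\label{eq:model}
\end{equation}
If $\theta$ is found by setting these sums to zero, the error of the model therefore
enters only at second order.

The model can be eliminated altogether by letting a second event take its place, a
device used in statistics to estimate the integral of a squared
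density~\cite{quadratic}. Take the $h_l$ to be constant on each of the fixed regions,
and subdivide the regions into $K$ cells $b$ of area $|b|$. For any function $F$, let
$F_b$ be its average over the cell and $\tilde F=F-F_b$. Define
\begin{equation}
S_l(\theta)=\frac1{N^2}\sum_b\frac{h_{l,b}}{|b|}\sum_{i\ne i'\in b}w_i\cdot w_{i'}
+\frac2N\sum_ih_l(f_i)\,\tilde m(f_i)\cdot w_i-\int h_l\,\tilde m\cdot\tilde m\,df ,
\label{eq:S}
\end{equation}
where the inner sum runs over ordered pairs of distinct events. Here $m$ is any fixed
vector function, and $m=0$ is allowed. Our estimate $\hat\theta$ is the solution of
$S_l(\theta)=0$.

At the true $\theta$, the first term has mean
$\sum_bh_{l,b}|b|\,\rho_b\cdot\rho_b$. Since $\rho\cdot\rho=0$ and $\tilde\rho$
averages to zero in each cell, this equals
$-\int h_l\,\tilde\rho\cdot\tilde\rho\,df$. The second term has mean
$2\int h_l\,\tilde m\cdot\tilde\rho\,df$. Hence, exactly,
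\begin{equation}
\langle S_l\rangle=-\int h_l\,\Delta\cdot\Delta\,df,\qquad \Delta=\tilde\rho-\tilde m .
\label{eq:bias}
\end{equation}
Only the part of the model error that varies inside a cell contributes, and it does
so quadratically.

For the variance we use a standard result for a Poisson process of intensity
$\mu$~\cite{Poisson}. Let $U=\sum_iL(i)+\sum_{i\ne i'}P(i,i')$, with $L$ and $P$
bounded and $P$ symmetric. Then $U-\langle U\rangle$ is the centered single event sum
of $L+2\int P\,d\mu$, plus an uncorrelated remainder of variance
$2\iint P^2d\mu\,d\mu$. For Eq.~(\ref{eq:S}) the single event term is
$(2/N)h_l(\tilde m+\rho_b)\cdot w$, and $\tilde m+\rho_b=\rho-\Delta$. Therefore
\begin{equation}
{\rm Cov}(S_l,S_n)=\frac4N\int h_lh_n\sum_jR_j\big[(\rho-\Delta)\cdot w_j\big]^2df
+\frac2{N^2}\sum_bh_{l,b}h_{n,b}\sum_{j,j'}R_{j,b}R_{j',b}\,(w_j\cdot w_{j'})^2 .
\label{eq:cov}
\end{equation}

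We can now state what happens for large samples. Suppose that $\rho$ and $m$ are
bounded, and that the integrated squares of all components of $\tilde\rho$ and
$\tilde m$ are ${\cal O}(K^{-s})$ for some $s>1/2$. This is a mild requirement for a
three body decay. On a square grid, amplitudes with bounded gradients give $K^{-1}$,
and square root cusps along threshold lines give $K^{-1}\ln K$. Put
$\rho_\theta=\sum_jw_j(\theta)R_j$, and define at the true $\theta$
\begin{equation}
J_{ln}=\frac{\partial}{\partial\theta_n}\int h_l\,\rho_\theta\cdot\rho_\theta\,df,\qquad
C_{ln}=4\int h_lh_n\sum_jR_j\,(\rho\cdot w_j)^2df .
\end{equation}
Let $J$ be nonsingular, and let $K$ grow as $N^\beta$ with $1/(2s)<\beta<1$. Then, with
probability tending to one, the equations $S_l=0$ have a unique solution near the true
$\theta$. Moreover, $\sqrt N(\hat\theta-\theta)$ tends to a Gaussian with zero mean and
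covariance
\begin{equation}
J^{-1}C\,(J^{-1})^T .
\label{eq:limit}
\end{equation}
This holds for any such $m$, including $m=0$.

To prove it, note that $S_l(\theta)$ is a quadratic polynomial in the finitely many
components of the $w_j(\theta)$. Its coefficients are event sums with variances
${\cal O}(1/N+K/N^2)$. Its mean at any $\theta$, calculated as above, is
$\int h_l\,\rho_\theta\cdot\rho_\theta\,df+{\cal O}(K^{-s})$. Thus $S_l$ and its
derivatives converge in probability to this integral and its derivatives, uniformly
near the true $\theta$, where the integral vanishes. The inverse function theorem
gives a unique nearby root, with $\hat\theta-\theta=-[J+o(1)]^{-1}S(\theta)$. The mean
in Eq.~(\ref{eq:bias}) is ${\cal O}(N^{-\beta s})$, which is negligible against
$N^{-1/2}$. The last term in Eq.~(\ref{eq:cov}) is ${\cal O}(N^{\beta-2})$, which is
negligible against $1/N$. What remains is a Poisson sum of bounded single event terms,
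with covariance $[C+o(1)]/N$. The central limit theorem then yields
Eq.~(\ref{eq:limit}).

The condition on $J$ is the one found in Sec.~\ref{sec:solution}. Take
$\theta=(\alpha_1,\alpha_2,\alpha_3)$. When the rates are expressed in terms of
$(X,\bar X,Y,\bar Y)$, the matrix $E$ depends on the mixing parameters only at order
$|z|^2$. The weights for a trial $\theta$ thus return the true values of these four
quantities up to ${\cal O}(|z|^2)$, and convert them to $\Omega$ by
Eq.~(\ref{eq:Omega}) with the trial parameters. This gives
$\rho_\theta\cdot\rho_\theta=X\bar X-\sum_l\alpha_lQ_l+{\cal O}(|z|)$, and to leading
order
\begin{equation}
J_{ln}=-\int h_lQ_n\,df .
\label{eq:J}
\end{equation}
By Eq.~(\ref{eq:det}), this is nonsingular if, for example, the $h_l$ select small
regions around three points whose phases differ modulo $\pi$.

No cells are needed for $\phi$. By Eq.~(\ref{eq:w}), the $\Omega$ component of
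$N^{-1}\sum_i\gamma(f_i)w_i$ has as its mean the integral in Eq.~(\ref{eq:phi}).
Evaluated at $\hat\theta$, it gives $\phi$ with an error of order $N^{-1/2}$. This step
requires the efficiency to be symmetric under $f\to\bar f$, or to be corrected for its
asymmetry.

At finite $N$ a model remains useful. Since the $\Omega$ component of $w_j$ is of order
$1/|z|$, the ratio of the two terms in Eq.~(\ref{eq:cov}) is of order $K/(Nx^2)$. For
$N=10^8$ this allows a few hundred cells, so $m$ should describe the narrow resonances.
The resulting model dependence is small even with no cells at all. Suppose the model has
the right magnitudes and a phase that is wrong by $\pm\epsilon$ everywhere. To order
$\epsilon^2$, the right side of Eq.~(\ref{eq:model}) is
$\epsilon^2\int h_lX\bar X\,df=-\epsilon^2\sum_nJ_{ln}\alpha_n$. All the $\alpha_l$ are
then multiplied by $1+\epsilon^2$. Hence $|q/p|$ is unchanged, while $|x|$ and $y$ are
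lowered by the fraction $\epsilon^2/2$. For $\epsilon=0.1$ the shift in $x$ is
$2\times10^{-5}$.

\section{THE ATTAINABLE PRECISION}

We now work to leading order in $x$ and $y$, with an ideal detector and narrow time bins.
We take $X$ and $\bar X$ to be bounded away from zero in the region used, and normalize
$\int(X+\bar X)\,df=1$, so that $N$ counts the decays of both flavors. Define
\begin{equation}
u=2(\alpha_1Y+\alpha_3\bar Y),\qquad \bar u=2(\alpha_2\bar Y+\alpha_3Y),\qquad
V=Xu^2+\bar X\bar u^2,\qquad I_{ln}=N\int\frac{Q_lQ_n}{V}\,df .
\label{eq:I}
\end{equation}
No estimate of the $\alpha_l$ that is locally unbiased for arbitrary amplitudes can have
a covariance smaller than $I^{-1}$, and the sums $S_l$ come arbitrarily close to this
limit.

To obtain the limit, consider a small change of the rates $Ne^{-t}(X+Yt)$ and
$Ne^{-t}(\bar X+\bar Yt)$. After integration over $t$, its Fisher information is
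\begin{equation}
N\int\Big[\frac{(\delta X+\delta Y)^2+\delta Y^2}{X}
+\frac{(\delta\bar X+\delta\bar Y)^2+\delta\bar Y^2}{\bar X}\Big]df .
\label{eq:fisher}
\end{equation}
The change is realized by some amplitudes provided it preserves Eq.~(\ref{eq:ellipse}).
With $G=\sum_lQ_l\,\delta\alpha_l$, this means
$u\,\delta Y+\bar u\,\delta\bar Y+G=\bar X\delta X+X\delta\bar X$. Take
\begin{equation}
\delta Y=-\delta X=-\frac{XuG}{V},\qquad
\delta\bar Y=-\delta\bar X=-\frac{\bar X\bar uG}{V}.
\end{equation}
The left side of the condition then vanishes. The right side is of relative order $|z|$,
because $\sqrt V$ is of order $1/|z|$. For this family of amplitudes
Eq.~(\ref{eq:fisher}) equals $N\int G^2/V\,df$, and the Cram\'er--Rao inequality gives
the stated limit.

To reach the limit, use the time weights $2-t$ for the constant term and $t-1$ for the
linear term, which satisfy Eq.~(\ref{eq:w}) at this order. Then $2\rho\cdot w$ is
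$-u(t-1)$ for a $D^0$ tag and $-\bar u(t-1)$ for a $\bar D^0$ tag, so that
$C_{ln}=\int h_lh_nV\,df$. For $h_l=Q_l/V$, Eq.~(\ref{eq:J}) gives $C=-J=I/N$, and
Eq.~(\ref{eq:limit}) gives the covariance $I^{-1}$ for the $\alpha_l$. Step functions
approximate these $h_l$ as closely as desired. They may be taken from a model or from an
independent subsample. An imperfect choice costs precision, but does not invalidate the
results of Sec.~\ref{sec:sums}.

The bound can be evaluated explicitly. Take $k=1$ and $x>0$, and let
$a=(X-\bar X)/(X+\bar X)$ and $\eta=\sqrt{1-a^2}$. Substituting Eq.~(\ref{eq:Y}), we find
\begin{equation}
\frac{G^2}{V}=(X+\bar X)\,\frac{\eta^2}{\cal D}
\Big[y\sin^2\!\psi\,\delta x+x\cos^2\!\psi\,\delta y
-(x^2+y^2)\sin\psi\cos\psi\,\delta k\Big]^2,
\label{eq:info}
\end{equation}
where ${\cal D}=y^2\sin^2\psi+x^2\cos^2\psi-a\,xy\sin2\psi$. Consider an idealized Dalitz
plot in which $\psi$ is uniformly distributed and, independently of it, $a$ takes two
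opposite values equally often. The average over $\psi$ follows from
\begin{equation}
\frac{xy\,\eta}{\cal D}=\frac{1-|\omega|^2}{|1-\omega^*e^{2i\psi}|^2},\qquad
\omega=\frac{y^2-x^2+2ia\,xy}{d},\qquad d=x^2+y^2+2\eta\,xy .
\end{equation}
This is a Poisson kernel, under which $e^{2in\psi}$ has mean $\omega^n$ for $n\ge0$. Thus
$\cos2\psi$ has mean $(y^2-x^2)/d$ and variance $(1-|\omega|^2)/2=2\eta xy/d$, while
$\sin^22\psi$ has mean $[1-\Re(\omega^2)]/2$. The terms connecting $\delta k$ with
$\delta x$ and $\delta y$ are odd in $a$ and cancel. Inverting the remaining matrix gives
\begin{eqnarray}
N\sigma^2(x)&=&\frac{x}{\eta y}+\frac{2(y+\eta x)^2}{\eta^2d},\qquad
N\sigma^2(y)\;=\;\frac{y}{\eta x}+\frac{2(x+\eta y)^2}{\eta^2d},\nonumber\\
N\sigma^2(|q/p|)&=&\frac{8xy}{\eta\,(x^2+y^2)^2\,[1-\Re(\omega^2)]}.
\label{eq:errors}
\end{eqnarray}
For $\eta=1$ the first two reduce to $2+x/y$ and $2+y/x$. If $\psi(f)$ were known exactly
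and only the magnitudes were free, Eq.~(\ref{eq:fisher}) would give
$N\sigma^2(x)=N\sigma^2(y)=2$.

An unknown lifetime, or an unknown slope of the time acceptance, does not alter
Eq.~(\ref{eq:errors}). It shifts $(Y,\bar Y)$ by a multiple of $(X,\bar X)$, and so adds a
multiple of $uX+\bar u\bar X$ to $G$. This term is odd under $\psi\to\psi+\pi$, whereas
$Q_l$ and $V$ are even, so the cross terms vanish.

If CP is conserved in the decay, the relation
$\Im[e^{-i\phi}\int\gamma\,\Omega\,df]=0$ can be imposed with two different weights to
find $k$ and $\phi$ together. At $k=1$, $\phi=0$, Eq.~(\ref{eq:Omega}) turns its left side
into $\int(vY+\bar v\bar Y)\,df$, where $v$ and $\bar v$ are arbitrary apart from the
condition $v(\bar f)=-\bar v(f)$. This integral vanishes for all $x$, $y$ and strong
phases, so their errors do not propagate. The changes $\delta Y$, $\delta\bar Y$ caused by
$\delta k$ or $\delta\phi$ obey $\delta Y(\bar f)=-\delta\bar Y(f)$. We may therefore choose
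$v=\delta Y/X$ and $\bar v=\delta\bar Y/\bar X$, which recovers the information
$N\int(\delta Y^2/X+\delta\bar Y^2/\bar X)\,df$ available with known phases. For the
idealized plot,
\begin{equation}
N\sigma^2(|q/p|)=N\sigma^2(\phi)=\frac{2}{x^2+y^2}.
\end{equation}

As an illustration take $x=4\times10^{-3}$, $y=6\times10^{-3}$, and $\bar X/X$ equal to
$0.3$ or its inverse, so that $\eta=0.84$. The corresponding ratios in the usual
$K_S\pi^+\pi^-$ bins lie between 0.1 and 0.7~\cite{binflip}. For $N=10^8$,
Eq.~(\ref{eq:errors}) gives
\begin{equation}
\sigma(x)=1.9\times10^{-4},\qquad \sigma(y)=2.1\times10^{-4},\qquad \sigma(|q/p|)=0.029,
\end{equation}
with no phase input and arbitrary direct CPV. Without direct CPV, $\sigma(|q/p|)=0.020$ and
$\sigma(\phi)=1.1^\circ$. The errors on $x$ and $y$ are 1.3 and 1.5 times those with exactly
known phases. For equal numbers of tagged decays, the error on $x$ is eight times smaller
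than that in Eq.~(\ref{eq:quad}).

These numbers are close to those of the binned methods supplied with error-free phases. For
$10^8$ decays, Ref.~\cite{TW} finds $1.7\times10^{-4}$ for $x$ and $1.9\times10^{-4}$ for
$y$. The bin-flip results~\cite{binflip} scale to $1.5\times10^{-4}$ and
$2.9\times10^{-4}$, and optimized bins improve the former by about 20\%~\cite{Bovill}. The
comparison is only indicative, because those studies simulate realistic amplitudes while our
numbers are asymptotic values for an idealized plot. The essential difference is that the
binned methods must add an error from the phase inputs, and the part of it that sets the
scale in Eq.~(\ref{eq:scale}) cannot be reduced by measuring the linear terms more
precisely. Our errors contain no such part.

The method does make greater experimental demands than the bin-flip method. It uses $Y$ and
$\bar Y$ separately, so correlations between the time acceptance and the Dalitz plot position
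must be known or parametrized. The relative normalization of the two tagged samples is also
needed. By Eq.~(\ref{eq:ellipse}), scaling the $\bar D^0$ yield by a factor $\nu$ leaves $x$
and $y$ unchanged and divides $|q/p|$ by $\sqrt\nu$. Finally, a finite mass resolution mixes
neighboring states. By Eq.~(\ref{eq:wedge}), this violates $\rho\cdot\rho=0$ at second order
in the variation of the amplitudes over the resolution, and the effect has to be corrected
for. We have not simulated these effects or backgrounds.

\section{CONCLUSIONS}

The linear time coefficients of all completely specified $D$ decay final states lie, after
normalization, on a single ellipse. It gives $|x|$, $|y|$ and $|q/p|$ with no knowledge of
strong phases and for arbitrary direct CPV. A CP conserving self-conjugate mode gives $\phi$
as well, up to one unavoidable sign shared with $x$. For a three body mode, the ellipse can be
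obtained from sums over events and pairs of events, with errors that fall as $1/\sqrt N$ and
reach the Cram\'er--Rao bound at leading order in the mixing parameters. An amplitude model is
optional for large samples, and when one is used its error enters only quadratically. Provided
the detector response is under control, the precision of Dalitz plot measurements of charm
mixing need not be limited by the size of charm factory samples.

\end{document}
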